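\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{A flux proof of the lower bound on the bottom Lyapunov exponent\\
of an Anderson model on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Schulz-Baldes' lower bound $\lambda^2/(8L)$ on the
bottom Lyapunov exponent of the Anderson model on a strip of width $L$ at small
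coupling $\lambda$, and of its improvement near the band edges. The proof follows
one number, the flux which a source sends through the disordered sample. The mean
loss of its logarithm per step is a sum of fourth powers of wave amplitudes, and
the bound is then the Cauchy--Schwarz inequality.
\end{abstract}

\section{Main result and discussion}

We consider the operator on $\ell^2(\ZZ,\CC^L)$ given by
$$
(H_L(\lambda)\psi)_n\;=\;-\psi_{n+1}-\psi_{n-1}+(\Delta_L+\lambda V_n)\psi_n\;.
$$
Here $\Delta_L=-S-S^*$ with $S$ the cyclic shift of $\CC^L$, except that
$\Delta_1=0$ and $\Delta_2=-S$. The potential of the $n$th slice is
$V_n=\mbox{diag}(v(n,1),\ldots,v(n,L))$, whose entries are independent copies of a
real random variable $v$ with mean $0$ and variance $1$. Since $v$ can be replaced
by $-v$, we take $\lambda>0$. Fix an energy $E$ and put $A=\Delta_L-E$. The
transfer matrices and the bottom Lyapunov exponent are
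$$
T_n\;=\;\begin{pmatrix}A+\lambda V_n&-\one\\ \one&0\end{pmatrix}\;,
\qquad
\gamma_L\;=\;\lim_{N\to\infty}\frac1N\,\EE\log s_L(T_N\cdots T_1)\;,
$$
where $s_1\geq\ldots\geq s_{2L}$ denote singular values. This agrees with the
definition by exterior powers because $\|\Lambda^kT\|=s_1(T)\cdots s_k(T)$.

For each eigenvalue $\mu_l$ of $A$ we select a root $\kappa_l$ of
$\kappa+\kappa^{-1}=\mu_l$. If $|\mu_l|>2$, the channel $l$ is called hyperbolic
and we take $|\kappa_l|<1$. Otherwise it is called elliptic and we take
$\kappa_l=e^{i\eta_l}$ with $0\leq\eta_l\leq\pi$. The spectrum of $H_L(0)$ is an
interval, whose end points are the band edges. It contains $E$ exactly when there
is an elliptic channel.

\vspace{.2cm}

\noindent{\bf Main hypothesis:} $\kappa_j\kappa_k\kappa_l\kappa_m\neq1$ for all
channels $j,k,l,m$, repetitions allowed.

\vspace{.2cm}

Only elliptic channels can violate this, so it is the part $\sigma=+1$ of the
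hypothesis in \cite{SB}. (We read that hypothesis as it is used there, for all
elliptic channels; its printed index range skips the fundamental one.) It implies
$\kappa_j\kappa_k\neq1$ and $\mu_l\neq0,\pm2$. Some condition is necessary, as the
band center anomaly for $L=1$ shows \cite{KW}.

\begin{theo}\label{theo-main}
Let $E$ lie in the spectrum of $H_L(0)$ and let the Main hypothesis hold. Then, for
all sufficiently small $\lambda$,

\vspace{.1cm}

\noindent{\rm (i)} $\;\gamma_L\geq\dfrac{\lambda^2}{8L}\,$;

\vspace{.1cm}

\noindent{\rm (ii)} $\;\gamma_L\geq\dfrac{\lambda^2}{8L\,|\epsilon|}\;$ if
$E=E_b+\epsilon$ with $E_b$ a band edge.
\end{theo}

This is Theorem~1 of Schulz-Baldes \cite{SB}, where both bounds carry an additional
error $\Oo(\lambda^3)$. The case $L=1$ is in the book of Pastur and Figotin
\cite{PF}, positivity of $\gamma_L$ goes back to \cite{GM}, and the order
$\lambda^2/L$ was predicted by Thouless \cite{Tho}. The method of \cite{SB},
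developed further in \cite{RS1,RS2}, brings $T_n$ into a symplectic normal form and
follows a frame of $L$ vectors. It obtains $\gamma_L$ as the difference of two sums
of exponents, in which four of five contributions cancel. It also gives an
asymptotic formula for $\gamma_L$, which we do not discuss. Recent results of Drogin
\cite{Dro} and Grabsch \cite{Gra} concern different models, with GOE blocks and in
the continuum respectively. As in \cite{SB}, our estimates are not uniform in $L$
and $E$.

The proof runs as follows. Place a source in the first slice, erase the potential
from slice $n$ on, and let $F_n$ be the flux that escapes to the right. Its
exponential decay rate is at most $2\gamma_L$. Flux conservation gives an exact
formula for $F_{n+1}-F_n$, valid with or without hyperbolic channels. Expanding it
shows that, up to a telescoping term, $\log F_n$ loses on average
$\frac{\lambda^2}{4}\sum_j|y_j|^4$ per step, where $y\in\CC^L$ is the escaping wave
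normalized to unit flux. Finally $\sum_j|y_j|^4\geq|y|^4/L$. No frames, normal forms,
transverse Fourier transform or invariant measures are needed.

Several ingredients are standard. The recursion for the Green matrix is that of the
recursive Green function method \cite{MK}, and (\ref{eq-ward}) is the Ward identity.
Following the logarithm of the transmission goes back to \cite{ATAF}.
Lemma~\ref{lem-osci} is the oscillatory sum argument of \cite{PF,SB}. A contraction
argument related to Lemma~\ref{lem-cone} is used for hyperbolic channels by Sadel and
Vir\'ag \cite{SV}.

Sections~\ref{sec-green} and \ref{sec-lyap} are a complete proof for bounded $v$.
This is the case covered by the argument of \cite{SB}, which treats $\lambda V_n$ as
deterministically $\Oo(\lambda)$, for instance in its Proposition~3. The theorem is
nevertheless stated there with only a variance condition. Section~\ref{sec-tails} is
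a supplement which proves it in that generality.

\section{Analysis of the Green matrix}
\label{sec-green}

Complex conjugation, $\re$ and $\im$ act entrywise, $X^t$ is the transpose and
$X^*=\overline X^t$. Constants $c,C>0$ depend only on $E$, $L$ and the law of $v$. We
write $a\asymp b$ for $ca\leq b\leq Ca$.

\subsection{Outgoing waves}

Let $K$ be the function of $A$ with eigenvalues $\kappa_l$. It is symmetric,
$\|K\|=1$ and $K+K^{-1}=A$. Let $P\neq0$ and $Q=\one-P$ be the spectral projections
of $A$ on the elliptic and hyperbolic channels, and fix $\theta\in(0,1)$ with
$\|QK\|\leq\theta$. The matrix $\Gamma=\im K=-\im K^{-1}$ satisfies
$$
\Gamma\;\asymp\;P\;,\qquad K^*\Gamma K\;=\;\Gamma\;,\qquad
\|\Gamma\|\;=\;\max_{l\ \rm elliptic}\sin\eta_l\;.
$$
Define real $L\times L$ matrices by $\Psi_0=\re K$, $\Psi_1=\one$ and
$\Psi_{n+1}=(A+\lambda V_n)\Psi_n-\Psi_{n-1}$. By induction,
$\Psi_{n-1}^t\Psi_n$ is symmetric. Put $D_n=K^{-1}\Psi_n-\Psi_{n-1}$, so that
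\begin{equation}\label{eq-D}
KD_{n+1}\;=\;D_n+\lambda V_n\Psi_n\;=\;\Psi_{n+1}-K\Psi_n\;.
\end{equation}
Fix a real vector $\xi\neq0$. Whenever $D_n$ is invertible, set
$$
G_n\;=\;\Psi_nD_n^{-1}\;,\qquad x_n\;=\;(D_n^t)^{-1}\xi\;,\qquad
F_n\;=\;x_n^*\,\Gamma\,x_n\;.
$$
These depend only on $V_1,\ldots,V_{n-1}$. In the picture described above, $G_n$ is
the Green matrix of slice $n$, $x_n$ is the wave produced there by the source $\xi$,
and $F_n$ is its flux. We also write
$$
G^0\;=\;(K^{-1}-K)^{-1}\;=\;K+KG^0K\;,\qquad R_n\;=\;G_n-G^0\;.
$$

\subsection{Exact identities}

\begin{lemma}\label{lem-id}
Let $D_n$ be invertible and write $G,x,V$ for $G_n,x_n,V_n$. Then $G=G^t$ and
\begin{equation}\label{eq-ward}
\im G\;=\;G^*\,\Gamma\,G\;,\qquad \im x^t\;=\;x^*\,\Gamma\,G\;.
\end{equation}
If $B=(\one+\lambda GV)^{-1}$ exists, then $D_{n+1}$ is invertible and
\begin{gather}
x_{n+1}\;=\;KBx\;,\qquad
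R_{n+1}\;=\;K(BG-G^0)K\;=\;K(R_n-\lambda\,GVBG)K\;,\label{eq-rec}\\
F_{n+1}\;=\;F_n-\lambda\,\im(x^tVBx)\;.\label{eq-flux}
\end{gather}
\end{lemma}

\pf The matrix $D_n^tGD_n=D_n^t\Psi_n$ is symmetric, hence so is $G$. From
$\overline{D_n}-D_n=2i\,\Gamma\Psi_n$ one gets
$\im D_n^{-1}=\overline{D_n^{-1}}\,\Gamma G$. Multiplying on the left by $\Psi_n$ or
by $\xi^t$ gives (\ref{eq-ward}). By (\ref{eq-D}),
$D_{n+1}=K^{-1}(\one+\lambda VG)D_n$ and $G_{n+1}=K+K\Psi_nD_{n+1}^{-1}=K+KBGK$. This
gives (\ref{eq-rec}).

Put $u=\lambda VBx$, so that $Bx=x-Gu$. By $K^*\Gamma K=\Gamma$ and (\ref{eq-ward}),
$$
F_{n+1}\;=\;(x-Gu)^*\,\Gamma\,(x-Gu)\;=\;F_n-2\,(\im x)^t\re u+\im(u^*Gu)\;.
$$
Since $u^*Bx=\lambda(Bx)^*VBx$ is real, the last term equals
$\im(u^*x)=(\im x)^t\re u-(\re x)^t\im u$. Thus $F_{n+1}=F_n-\im(x^tu)$.
\eop

\subsection{Controlling the hyperbolic channels}

Put $M=2\|G^0\|$. Call the time $n$ {\sl regular} if $D_n$ is invertible and
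$\|QR_n\|\leq M$. Call it {\sl good} if in addition $|Qx_n|\leq|Px_n|$. Call $V_n$
{\sl weak} if $\lambda\|V_n\|\leq\delta$, and {\sl strong} otherwise. Here $\delta>0$
is a small constant, independent of $\lambda$.

\begin{lemma}\label{lem-cone}
At regular times $\|G_n\|\leq C$. If $V_n$ is weak and $n$ is regular, or good, then
so is $n+1$.
\end{lemma}

\pf By (\ref{eq-ward}), $c\|PG_n\|^2\leq\|G_n\|\leq\|PG_n\|+M+\|G^0\|$. This bounds
$\|PG_n\|$ and then $\|G_n\|$. For weak $V_n$ we therefore have
$B=\one+\Oo(\delta)$, and (\ref{eq-rec}) gives
\begin{equation}\label{eq-cone}
\|QR_{n+1}\|\leq\theta M+C\delta\;,\quad
|Qx_{n+1}|\leq\theta|Qx_n|+C\delta|x_n|\;,\quad
|Px_{n+1}|\geq|Px_n|-C\delta|x_n|\;.
\end{equation}
As $\theta<1$, both claims follow for small $\delta$.
\eop

The matrix $D_1$ equals $-i\Gamma$ on the range of $P$ and $(G^0)^{-1}$ on the range
of $Q$. Hence $QR_1=0$. Moreover, time $1$ is good for all $\xi$ in a small ball
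$\Xi\subset\RR^L$ centered at a unit vector in the range of $P$. From now on
$\xi\in\Xi$, and all estimates are uniform in $\xi$. If $v$ is bounded and $\lambda$
is small, every $V_n$ is weak and so {\sl every time is good}.

\section{The bottom Lyapunov exponent}
\label{sec-lyap}

\subsection{Reduction to one vector}

Let $W_n=\Psi_n^t\Psi_n+\Psi_{n-1}^t\Psi_{n-1}>0$ and $w_n=\xi^tW_n^{-1}\xi$. At
regular times $D_n^*D_n\asymp W_n$, because $\Psi_n=G_nD_n$ with $G_n$ bounded. Since
$|x_n|^2=\xi^t(D_n^*D_n)^{-1}\xi$, we get
\begin{equation}\label{eq-comp}
w_n\;\asymp\;|x_n|^2\;\;\mbox{ at regular times}\;,\qquad
w_n\;\asymp\;F_n\;\;\mbox{ at good times}\;.
\end{equation}

\begin{lemma}\label{lem-lyap}
If $\EE\log w_N\leq-\alpha N+o(N)$ uniformly in $\xi\in\Xi$, then
$\gamma_L\geq\alpha/2$.
\end{lemma}

\pf The smallest eigenvalue of $W_{N+1}$ is the square of
$s_L\big(T_N\cdots T_1\binom{\one}{\re K}\big)\leq C\,s_L(T_N\cdots T_1)$. If $e$ is a
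corresponding real unit eigenvector, then
$$
\log w_{N+1}\;\geq\;\log(e^t\xi)^2-2\log s_L(T_N\cdots T_1)-C\;.
$$
The average of $\log(e^t\xi)^2$ over $\xi\in\Xi$ is bounded below independently of
$e$. Average over $\xi$ and the potential, and divide by $N$.
\eop

\subsection{Oscillatory terms}

For $y\in\CC^L$ and an $L\times L$ matrix $R$, put
$$
f(y,R)\;=\;\sum_{j=1}^L\Big(\im\big((G^0+R)_{jj}\,y_j^2\big)+\tfrac14\re y_j^4\Big)\;.
$$

\begin{lemma}\label{lem-osci}
There is a real polynomial $\chi$ with $f(y,R)=\chi(Ky,KRK)-\chi(y,R)$.
\end{lemma}

\pf In a real orthonormal eigenbasis of $A$, $f$ is the real part of a complex linear
combination of monomials $y_jy_k$, $R_{lm}y_jy_k$ and $y_jy_ky_ly_m$. The map
$(y,R)\mapsto(Ky,KRK)$ multiplies each monomial by a product $\omega$ of two or four
of the $\kappa_l$. By the Main hypothesis $\omega\neq1$. Divide each monomial by its
$\omega-1$.
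\eop

\subsection{Perturbative lower bound}

At good times $y_n=x_n/\sqrt{F_n}$ and $R_n$ are bounded. We define
$$
\Phi_n\;=\;\log F_n-\lambda^2\chi(y_n,R_n)\;,\qquad
\beta\;=\;\frac{\lambda^2}{4L\|\Gamma\|^2}\;,
$$
and write $\EE_n$ for the average over $V_n$ alone.

\begin{proposi}\label{prop-drift}
Uniformly over good times $n$ and over the past,
$$
\EE_n\big[(\Phi_{n+1}-\Phi_n)\,1_{\{V_n\ \rm weak\}}\big]\;\leq\;-\beta+o(\lambda^2)\;.
$$
For bounded $v$, the error is $\Oo(\lambda^3)$.
\end{proposi}

\pf Drop the index $n$ and let $V$ be weak. By (\ref{eq-flux}),
$$
F_{n+1}/F_n\;=\;1-\lambda\im(y^tVy)+\lambda^2\im(y^tVGVy)+\Oo(\lambda^3\|V\|^3)\;.
$$
Together with (\ref{eq-rec}) this gives
$(y_{n+1},R_{n+1})=(Ky,KRK)+\Oo(\lambda\|V\|)$. Expanding the logarithm and using
Lemma~\ref{lem-osci}, we find that $\Phi_{n+1}-\Phi_n$ equals
$$
-\lambda\im(y^tVy)
+\lambda^2\Big(\im(y^tVGVy)-\tfrac12\big(\im(y^tVy)\big)^2-f(y,R)\Big)
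+\Oo\big(\lambda^3(1+\|V\|^3)\big)\;.
$$
Average the explicit terms over all $V$. The first has mean zero. Since
$(\im z)^2=\frac12(|z|^2-\re z^2)$, the bracket has mean
$$
\sum_{j=1}^L\Big(\im(G_{jj}\,y_j^2)-\tfrac12\big(\im y_j^2\big)^2\Big)-f(y,R)
\;=\;-\frac14\sum_{j=1}^L|y_j|^4\;\leq\;-\frac{|y|^4}{4L}\;.
$$
Moreover $1=y^*\Gamma y\leq\|\Gamma\|\,|y|^2$. This proves the claim for bounded $v$.
In general, dominated convergence shows that the remainder on weak $V$ and the
explicit terms on strong $V$ contribute $o(\lambda^2)$.
\eop

\begin{theo}\label{theo-bound}
Under the assumptions of Theorem~\ref{theo-main},
$$
\gamma_L\;\geq\;\frac{\lambda^2}{8L\|\Gamma\|^2}+o(\lambda^2)\;.
$$
For bounded $v$, the error is $\Oo(\lambda^3)$.
\end{theo}

\noindent{\bf Proof} for bounded $v$. All times are good and all $V_n$ are weak. By
(\ref{eq-comp}) and Proposition~\ref{prop-drift},
$\EE\log w_N\leq\EE\,\Phi_N+C\leq-(\beta-C\lambda^3)N+C$. Now apply
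Lemma~\ref{lem-lyap}.
\eop

\noindent{\bf Proof} of Theorem~\ref{theo-main}. The number $\|\Gamma\|^2$ is the
maximum of $1-\mu_l^2/4$ over the elliptic channels. It is strictly less than $1$
because $\mu_l\neq0$. If $E_b$ is the lower band edge, then $\mu_l\geq2-|\epsilon|$
for all $l$. For elliptic $l$ this gives
$1-\mu_l^2/4=\frac14(2+\mu_l)(2-\mu_l)<|\epsilon|$. The upper edge is symmetric. Both
inequalities are strict, so they absorb the error in Theorem~\ref{theo-bound}.
\eop

\section{Supplement on unbounded potentials}
\label{sec-tails}

It remains to prove Theorem~\ref{theo-bound} for unbounded $v$. Strong slices now
occur, with probability $p=\PP(\lambda\|V_n\|>\delta)=o(\lambda^2)$. The point is
that each of them spoils only a bounded number of times on average. Throughout,
$\lambda$ is small.

\begin{proposi}\label{prop-rare}
For $n\geq n_0(\lambda)$, the probability that $n$ is not regular is at most $Cp$.
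\end{proposi}

\noindent{\bf Proof} of Theorem~\ref{theo-bound}, given Proposition~\ref{prop-rare}.
Set $\Phi_n=\log|Qx_n|^2+C_0$ at times which are regular but not good, and
$\Phi_n=\log w_n$ at irregular times. By (\ref{eq-comp}),
$\Phi_n=\log w_n+\Oo(1)$ at all times. There are three kinds of steps.

If $n$ is good and $V_n$ is weak, Proposition~\ref{prop-drift} applies.

If $n$ is regular but not good and $V_n$ is weak, then $\Phi_{n+1}-\Phi_n\leq-c$. When
$n+1$ is not good, this follows from (\ref{eq-cone}). When $n+1$ is good, it holds by
choosing $C_0$ large.

In the remaining case, $n$ is irregular or $V_n$ is strong. As
$\|T_n^{-1}\|=\|T_n\|$, we have $W_{n+1}\geq\|T_n\|^{-2}W_n$, and so
$$
\Phi_{n+1}-\Phi_n\;\leq\;C+2\log\|T_n\|\;\leq\;
C+C\lambda^2\|V_n\|^2\,1_{\{V_n\ \rm strong\}}\;.
$$
By Proposition~\ref{prop-rare}, this case contributes $o(\lambda^2)$ to the mean.
Hence $\EE(\Phi_{n+1}-\Phi_n)\leq-\beta+o(\lambda^2)$ for $n\geq n_0$, and
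Lemma~\ref{lem-lyap} applies.
\eop

\subsection{Return to regular times}

Let $I(n,m)$ be the event that $V_n,\ldots,V_{n+m-1}$ are weak and $n+m$ is
irregular. By Lemma~\ref{lem-cone}, it decreases with $m$. As time $1$ is regular,
looking at the last strong slice gives
\begin{equation}\label{eq-last}
\PP(n\mbox{ irregular})\;\leq\;\sum_{m=0}^{n-2}q(n-m-1,m)\;,\qquad
q(n,m)\;=\;\PP\big(V_n\mbox{ strong},\,I(n+1,m)\big)\;.
\end{equation}
The next proof counts almost orthogonal vectors, a device also used in \cite{DS}.

\begin{lemma}\label{lem-return}
For any $V_1,\ldots,V_{n-1}$, the conditional probability of $I(n,m)$ is at most
$Ce^{-cm/|\log\lambda|}$.
\end{lemma}

\pf For $z\in\CC^L$ put $\psi_l=\Psi_lz$, $a_l=D_lz$ and $b_l=Q(\psi_l-G^0a_l)$. As
$\Psi_{l-1}^t\Psi_l$ is real symmetric, $\im(a_l^*\psi_l)=\psi_l^*\Gamma\psi_l$. Hence
$c|P\psi_l|^2\leq|a_l||\psi_l|$, which implies $|\psi_l|\leq C(|a_l|+|b_l|)$. In
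particular, $l$ is regular if and only if $|b_l|\leq M|a_l|$ for all $z$. By
(\ref{eq-D}),
$$
a_{l+1}\;=\;K^{-1}(a_l+\lambda V_l\psi_l)\;,\qquad
b_{l+1}\;=\;K(b_l-\lambda\,QG^0V_l\psi_l)\;.
$$
For small $\delta$, a weak slice therefore preserves the inequality
$|b_l|\leq M|a_l|$. If the inequality fails, then $|\psi_l|\geq|b_l|/2$, and a weak
slice gives $|b_{l+1}|\leq\vartheta|b_l|$ with $\vartheta=(1+\theta)/2$. On $I(n,m)$
there is thus a $z$ with
\begin{equation}\label{eq-decay}
|\psi_n|\;=\;1\;,\qquad|\psi_{n+m}|+|\psi_{n+m-1}|\;\leq\;C\vartheta^m\;.
\end{equation}

Choose $t_0,\ldots,t_L$ in the support of $v$ with mutual distances at least $1$. Put
$r=1/(4L)$ and $m=\lceil C_1|\log\lambda|\rceil$, and fix all slices except $V_n$.
Suppose that each of the $L+1$ boxes $\{\|V_n-t_j\one\|\leq r\}$ contains a value
$V^j$ for which $I(n,m)$ occurs. Let $\psi^j$ be the corresponding solution in
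(\ref{eq-decay}). The Wronskian
$(\psi^j_{l-1})^*\psi^k_l-(\psi^j_l)^*\psi^k_{l-1}$ vanishes at $l=n$, by the symmetry
of $\Psi_{n-1}^t\Psi_n$. For all $l>n$ it equals
$\lambda(\psi^j_n)^*(V^k-V^j)\psi^k_n$. At $l=n+m$ its modulus is at most
$C\vartheta^{2m}\leq r\lambda$, if $C_1$ is large. Hence
$|(\psi^j_n)^*\psi^k_n|\leq3r<1/L$ for $j\neq k$. The Gram matrix of these $L+1$ unit
vectors of $\CC^L$ is then strictly diagonally dominant, hence invertible, which is
impossible.

So $I(n,m)$ fails on a whole box, and its conditional probability is at most $1-c$.
Iterating over consecutive blocks of length $m$ proves the lemma.
\eop

By (\ref{eq-last}) and Lemma~\ref{lem-return}, for all $n$,
\begin{equation}\label{eq-crude}
\PP(n\mbox{ irregular})\;\leq\;Cp\,|\log\lambda|\;\leq\;\lambda\;.
\end{equation}
If $\EE\,v^2\log(1+|v|)<\infty$, then $p\,|\log\lambda|=o(\lambda^2)$, which already
suffices for Theorem~\ref{theo-bound}. The last subsection removes the logarithm.

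\subsection{Resonances are rare}

We use the Kolmogorov--Rogozin inequality \cite{Rog}. Let $X_1,\ldots,X_k$ be
independent real random variables, each lying in any interval of length $\ell$ with
probability at most $1-\rho$. Then their sum lies in any interval of length
$\ell'\geq\ell$ with probability at most $C\ell'/(\ell\sqrt{\rho k})$, where $C$ is
absolute.

\begin{lemma}\label{lem-res}
For $n>2\lambda^{-2}$, $1\leq j\leq L$, $\zeta\in\CC$ and
$\lambda\leq\varepsilon\leq1$,
$$
\PP\big(n\mbox{ \rm is irregular or }|(G_n)_{jj}-\zeta|\leq\varepsilon\big)
\;\leq\;C\varepsilon^{1/4}\;.
$$
\end{lemma}

\pf Put $k=\lceil\varepsilon^{3/2}\lambda^{-2}\rceil$ and
$\tau=k\lambda^2\asymp\varepsilon^{3/2}$. Condition on the slices before $n-k$. By
(\ref{eq-crude}), we may assume that $n-k$ is regular. From there on, run the
recursion with strong slices replaced by $0$. This alters it with probability at most
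$kp\leq\tau$, and now all $G_l$ are bounded. In terms of the original $V_l$,
(\ref{eq-rec}) gives
$$
R_{l+1}\;=\;K\big(R_l-\lambda\,G_lV_lG_l+\Oo(\lambda^2\|V_l\|^2)\big)K\;.
$$
This holds for strong slices too, because there
$\lambda\|V_l\|\leq\lambda^2\|V_l\|^2/\delta$.

Let $\hat G_l$ be the free evolution, given by $\hat G_{n-k}=G_{n-k}$ and
$\hat G_{l+1}=K+K\hat G_lK$. It is bounded as well. For $l\leq n$, the difference
$G_l-\hat G_l$ is a sum of martingale differences of total mean square $\Oo(\tau)$,
plus a remainder of mean norm $\Oo(\tau)$. Being bounded, it satisfies
$\EE\|G_l-\hat G_l\|^2\leq C\tau$. Replacing $G_l$ by $\hat G_l$ in the martingale
differences therefore causes an error of mean square $\Oo(\tau^2)$. With $e_j$ the
$j$th coordinate vector, we obtain
$$
(G_n)_{jj}\;=\;(\hat G_n)_{jj}-\lambda\sum_{l=n-k}^{n-1}u_l^tV_lu_l+Y\;,\qquad
u_l\;=\;\hat G_lK^{n-l}e_j\;,\qquad\EE|Y|\;\leq\;C\tau\;.
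$$

The $u_l$ are non-random under our conditioning, and $u_{l+1}-Ku_l=K^{n-l}e_j$. As $P$
commutes with $S$, it follows that $|u_l|+|u_{l+1}|\geq|Pe_j|\geq L^{-1/2}$. So in the
real part or in the imaginary part of the sum, at least $ck$ of the independent
potential values have a coefficient of modulus at least $c$. Condition on the others
and apply the Kolmogorov--Rogozin inequality with $\ell=c\lambda$. It shows that
$|(G_n)_{jj}-Y-\zeta|\leq2\varepsilon$ has probability at most
$C\varepsilon/(\lambda\sqrt k)\leq C\varepsilon^{1/4}$. Finally
$\PP(|Y|>\varepsilon)\leq C\tau/\varepsilon\leq C\varepsilon^{1/2}$.
\eop

\noindent{\bf Proof} of Proposition~\ref{prop-rare}. Let $m_1$ be the largest integer
with $\theta^{m_1/2}\geq\lambda^{1/8}$. We first show that
\begin{equation}\label{eq-q}
q(n,m)\;\leq\;Cp\,\theta^{m/8}\qquad\mbox{for }\;m\leq m_1\;,\;\;n>2\lambda^{-2}\;.
\end{equation}
By a union bound over $j$, we may condition on a value $t=\lambda v(n,j)$ with
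$|t|>\delta$. Put $\varepsilon=\theta^{m/2}\geq\lambda^{1/8}$. By Lemma~\ref{lem-res}
and Chebyshev's inequality, the following hold outside an event of probability
$C\varepsilon^{1/4}$: the time $n$ is regular, $|(G_n)_{jj}+1/t|>\varepsilon$, and all
other entries of $\lambda V_n,\ldots,\lambda V_{n+m}$ have modulus at most
$\lambda^{1/2}$. Then
$$
(\one+t\,G_ne_je_j^t)^{-1}\;=\;\one-\frac{G_ne_je_j^t}{(G_n)_{jj}+1/t}
$$
has norm at most $C/\varepsilon$. Since $\lambda^{1/2}\ll\varepsilon$, the same is true
of $B$ in Lemma~\ref{lem-id}, and hence of $R_{n+1}$. By induction on (\ref{eq-rec}),
during the next $m$ steps $D_l$ stays invertible, $\|R_l\|\leq C/\varepsilon$, and
$R_{l+1}=KR_lK+\Oo(\lambda^{1/4})$. Thus
$$
\|QR_{n+1+m}\|\;\leq\;C\theta^m/\varepsilon+Cm\lambda^{1/4}\;\leq\;M
$$
as soon as $m$ exceeds a constant. This proves (\ref{eq-q}), which is trivial for the
smaller $m$.

By monotonicity, $q(n,m)\leq Cp\,\lambda^{1/32}$ for $m\geq m_1$ and
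$n>2\lambda^{-2}$. In (\ref{eq-last}), use these two bounds for
$m\leq|\log\lambda|^3$ and Lemma~\ref{lem-return} for larger $m$. For large $n$ this
gives
$$
\PP(n\mbox{ irregular})\;\leq\;Cp\,\Big(\sum_{m\geq0}\theta^{m/8}
+\lambda^{1/32}|\log\lambda|^3
+\sum_{m>|\log\lambda|^3}e^{-cm/|\log\lambda|}\Big)\;\leq\;Cp\;.
$$
\eop

\end{document}
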